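\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Aronson-B\'enilan estimates under the Ricci flow]{Aronson-B\'enilan estimates under the Ricci flow for arbitrary positive solutions of the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the differential Harnack estimate of H.-D. Cao and M. Zhu for the porous medium equation $u_t=\Delta u^p+Ru$ under the Ricci flow. The new estimate holds for every positive solution, with no growth condition, and it needs no upper curvature bound once Hamilton's trace Harnack inequality is known. We also decide when the exact Aronson-B\'enilan inequality $\Delta v+R\ge-\kappa/t$ holds for the pressure $v$. It is true on surfaces, and in each dimension $n\ge3$ it is false for every $p>1$ and every constant $\kappa$. In those dimensions we prove it with a curvature correction whose coefficient is asymptotically optimal as $p\to\infty$.
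\end{abstract}

\maketitle

\textbf{Keywords:} Porous medium equation, Ricci flow, Aronson-B\'enilan estimate, Harnack inequality, cigar soliton

\section{Introduction}

The porous medium equation (PME)
\begin{equation}\label{pme0}
\frac{\partial u}{\partial t}=\Delta u^p,\qquad p>1,
\end{equation}
is the basic model of degenerate nonlinear diffusion; see \cite{Vaz}. Much of its theory on $\RR^n$ rests on the inequality
\begin{equation}\label{AB}
\Delta v\ge-\frac{\kappa}{t},\qquad v=\frac{p}{p-1}u^{p-1},\qquad \kappa=\frac{n}{2+n(p-1)},
\end{equation}
of Aronson and B\'enilan \cite{AB}. It is an equality for the Barenblatt solutions, and as $p\to1$ it formally becomes the sharp Li-Yau estimate \cite{LY}. On manifolds with nonnegative Ricci curvature, \eqref{AB} is due to V\'azquez \cite{Vaz} and to Lu, Ni, V\'azquez and Villani \cite{LNVV}, who allow pressures of subquadratic growth.

Under the Ricci flow $\partial_tg=-2Rc$, the version of \eqref{pme0} that conserves mass is
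\begin{equation}\label{pme}
\frac{\partial u}{\partial t}=\Delta u^p+Ru,
\end{equation}
where $R$ is the scalar curvature, and the counterpart of \eqref{AB} is
\begin{equation}\label{sharp}
\Delta v+R+\frac{\kappa}{t}\ge0.
\end{equation}
In the linear case $p=1$, where $v=\log u$, inequality \eqref{sharp} was proved under positivity assumptions on the curvature by Chow and Hamilton \cite{ChH} on surfaces and by Ni \cite{Ni} on K\"ahler manifolds. X. Cao and Hamilton \cite{CaHa} obtained a weaker estimate for nonnegative curvature operator.

The case $p>1$ was taken up by H.-D. Cao and M. Zhu \cite{CZ}. Write
$$F_b=\frac{|\nabla v|^2}{v}-b\frac{v_t}{v}-(b-1)\frac{R}{v},\qquad \alpha=\frac{n(p-1)}{1+n(p-1)},$$
so that $F_1=-(p-1)(\Delta v+R)$. For \emph{bounded} positive solutions of \eqref{pme}, on complete flows with \emph{bounded} nonnegative curvature operator, their main theorem states that
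\begin{equation}\label{CZ2}
F_2\le\frac{\max\{2\alpha,1\}}{t}.
\end{equation}
For the other $b\ge1$, their estimates contain a multiple of $R_{max}=\sup R$. For instance,
\begin{equation}\label{CZ1}
F_1\le\frac{\max\{(p-1)\kappa,\frac12\}}{t}+(p-1)\sqrt{\frac{n-1}{2(2+n(p-1))}}\,R_{max},
\end{equation}
and the $\frac12$ may be omitted if $|\nabla v|$ is bounded as well. These results were later carried over to fast diffusion \cite{CZ2} and to other geometric flows \cite{Az}. To our knowledge, \eqref{CZ2} and \eqref{CZ1} have not been improved.

In this paper $n\ge2$, $p>1$, and we assume only the following.
\begin{itemize}
\item[(H)] $(M^n,g(t))$, $t\in(0,T)$, is a complete connected Ricci flow with nonnegative sectional curvature, and for every vector $V$,
\begin{equation}\label{harnack}
\frac{\partial R}{\partial t}+2\langle\nabla R,V\rangle+2Rc(V,V)+\frac Rt\ge0.
\end{equation}
\end{itemize}
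By Hamilton \cite{Ham93}, every complete flow with bounded nonnegative curvature operator satisfies (H). By Brendle \cite{Br}, so does every complete flow with bounded nonnegative complex sectional curvature. Condition (H) also holds for the flows that Cabezas-Rivas and Wilking \cite{CRW} construct from an arbitrary open manifold of nonnegative complex sectional curvature. These may have unbounded curvature at all times.

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H)}, let $u$ be any smooth positive solution to \eqref{pme} on $M\times(0,T)$, and let $v=\frac{p}{p-1}u^{p-1}$ and $v_{max}=\sup v\in(0,\infty]$. Put
$$d=\max\Big\{2\alpha,\,1-\frac{1}{(p-1)v_{max}}\Big\},\qquad \lambda_*=\frac{2(2+n(p-1))}{n-2},$$
with $\lambda_*=\infty$ if $n=2$. Then for every finite $\lambda\in[0,\lambda_*]$ we have
\begin{equation}\label{maineq}
\frac{|\nabla v|^2}{v}-2\frac{v_t}{v}-\frac Rv-\frac dt\le\frac{\lambda}{v}\Big(\Delta v+R+\frac\kappa t\Big)
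\end{equation}
on $M\times(0,T)$.
\end{theorem}

The case $\lambda=0$ contains \eqref{CZ2}, without either boundedness assumption. Taking $\lambda>0$ improves \eqref{CZ2} at every point. Indeed, where \eqref{sharp} fails, the right side of \eqref{maineq} is negative. Where \eqref{sharp} holds, $F_2\le2(p-1)\kappa/t$, and $2(p-1)\kappa<d$. Moreover, \eqref{maineq} is equivalent to
$$\Delta v+R+\frac{|\nabla v|^2+R}{2(p-1)v+\lambda}+\frac1t\cdot\frac{dv+\lambda\kappa}{2(p-1)v+\lambda}\ge0.$$
Unlike \eqref{CZ2}, this lower bound for $\Delta v$ does not degenerate as $v\to0$, and its coefficient of $1/t$ then tends to the Euclidean value $\kappa$.

Theorem \ref{main} has two direct consequences. Here and below, $\rho_t$ is the distance function of $g(t)$.

\begin{corollary}\label{corb}
In the setting of Theorem \ref{main}, we have $F_b\le\frac{bd}{2t}$ for all $b\ge2$. For $1<b<2$, we have
$$F_b\le\frac{(b-1)d+(2-b)(p-1)\kappa}{t}$$
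wherever $(2-b)(p-1)v\le(b-1)\lambda_*$. In particular, every bounded solution satisfies an estimate free of $R_{max}$ for a range of $b$ extending below $2$. If $n=2$, then $F_b\le\frac{b(p-1)}{pt}$ for all $b\ge1$.
\end{corollary}

\begin{corollary}\label{corh}
In the setting of Theorem \ref{main}, let $0<t_1<t_2<T$ and let $\gamma:[t_1,t_2]\to M$ be a smooth curve from $x_1$ to $x_2$. Then
$$t_1^{d/2}v(x_1,t_1)\le t_2^{d/2}v(x_2,t_2)+\frac12\int_{t_1}^{t_2}t^{d/2}\big(R+|\dot\gamma|^2_{g(t)}\big)dt.$$
If $n=2$, then also
$$t_1^{1-1/p}v(x_1,t_1)\le t_2^{1-1/p}v(x_2,t_2)+\frac{\rho_{t_1}(x_1,x_2)^2}{4p\,(t_2^{1/p}-t_1^{1/p})}.$$
\end{corollary}

The estimate one would most like to have is \eqref{sharp} itself. The next two theorems show that it holds exactly when $n=2$, and measure its failure otherwise. Define $\mu=\mu(n,p)\ge0$ by
\begin{equation}\label{mu}
\mu(1+\mu)=\frac{n-2}{4(2+n(p-1))}.
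\end{equation}

\begin{theorem}\label{bone}
Assume {\rm(H)} and let $u$ be any smooth positive solution to \eqref{pme}. If $n=2$, then \eqref{sharp} holds. If $n\ge3$ and $R_{max}<\infty$, then
$$\Delta v+R+\frac\kappa t\ge-\mu R_{max}.$$
\end{theorem}

The constant $\kappa$ is optimal, because the Barenblatt solutions on flat space are limits of positive solutions. The resulting coefficient $(p-1)\mu$ of $R_{max}$ in the bound for $F_1$ is always smaller than the one in \eqref{CZ1}. It is less than $\frac14$, whereas the one in \eqref{CZ1} grows like $\sqrt p$.

\begin{theorem}\label{counter}
Let $n\ge3$ and $p>1$. Let $(M,g(t))$ be the product of the cigar soliton with $\RR^{n-2}$, and let $O$ be a point over the tip of the cigar. There is a constant $\mu_*=\mu_*(n,p)\in(0,\mu]$, with $\mu_*/\mu\to1$ as $p\to\infty$, that has the following property. For any $\mu'<\mu_*$, $T>0$ and $\eta>0$, there is a smooth solution to \eqref{pme} on $M\times[0,T]$ such that $0<\inf v\le\sup v\le\eta$ and
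$$|\nabla v|^2\le\eta,\qquad \Delta v+R<-\mu'R_{max}\qquad\text{at }(O,T).$$
\end{theorem}

\begin{remark}
Since $T$ is arbitrary, no estimate $\Delta v+R\ge-C(n,p)/t$ holds for $n\ge3$, even under the hypotheses of \cite{CZ}. Letting $\eta\to0$ and $T\to\infty$ also shows that \eqref{maineq} fails for $\lambda>1/\mu_*$. As $\lambda_*=1/(2\mu(1+\mu))$, the range of $\lambda$ in Theorem \ref{main} is optimal up to a factor that tends to at most $2$ as $p\to\infty$.
\end{remark}

\begin{remark}
Two questions remain open for $n\ge3$. We do not determine the best constant in \eqref{CZ2}, which lies between $2(p-1)\kappa$ and $\max\{2\alpha,1\}$. Nor do we know whether the restriction on $v$ in Corollary \ref{corb} is needed for $1<b<2$.
\end{remark}

The paper has three further sections. Section 2 introduces the quantity behind \eqref{maineq} and derives a differential inequality for it. Section 3 proves that positive solutions automatically satisfy a growth bound, and deduces Theorems \ref{main} and \ref{bone} and the corollaries. Section 4 proves Theorem \ref{counter}.

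\section{The Main Quantity for PME}

Throughout, $m=p-1$ and $u$ is a smooth positive solution to \eqref{pme}. We write
$$W=\Delta v+R,\qquad Y=|\nabla v|^2+R,\qquad S=\nabla^2v+Rc,$$
$$H=R_t-2\langle\nabla R,\nabla v\rangle+2Rc(\nabla v,\nabla v),\qquad \Xi=\nabla R-2Rc(\nabla v).$$
Then
\begin{equation}\label{eqv}
v_t=mvW+|\nabla v|^2,\qquad F_b=-bmW-(b-1)\frac Yv,\qquad \nabla Y=2S(\nabla v)+\Xi.
\end{equation}
We use the operator
$$\cL=\frac{\partial}{\partial t}-mv\Delta-2p\langle\nabla v,\nabla\,\cdot\,\rangle.$$
The following identities are a rearrangement of those in \cite[Section 2]{CZ}.

\begin{lemma}\label{basic}
We have $\cL v=mvR-(2m+1)|\nabla v|^2$ and
\begin{align*}
\cL W&=H+2|S|^2-2\langle Rc,S\rangle+mW(W-R),\\
\cL Y&=(1-mv)H-2mv|S|^2+4mv\langle Rc,S\rangle+2mW|\nabla v|^2-2m\langle\nabla v,\nabla Y\rangle.
\end{align*}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eqv}. For the second, insert \eqref{eqv} and the Bochner formula into $\partial_t\Delta v=\Delta v_t+2\langle Rc,\nabla^2v\rangle$. This gives
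$$W_t=mv\Delta W+2p\langle\nabla v,\nabla W\rangle+mW\Delta v+H+2\langle\nabla^2v,S\rangle.$$
For the third, use also $R_t=\Delta R+2|Rc|^2$ to obtain
\begin{align*}
Y_t&=H+2mW|\nabla v|^2+2mv\langle\nabla v,\nabla W\rangle+2\langle\nabla v,\nabla Y\rangle,\\
\Delta Y&=H+2\langle\nabla v,\nabla W\rangle+2|S|^2-4\langle Rc,S\rangle.\qedhere
\end{align*}
\end{proof}

Let $d$ be as in Theorem \ref{main}, and let $\lambda\ge0$ be arbitrary for now. Set
$$A=2mv+\lambda,\qquad \phi=\frac1A,\qquad \theta=\lambda\phi\in[0,1),\qquad c=(1-\theta)\frac{d}{2m}+\theta\kappa,$$
and note that $2mv\phi=1-\theta$. Our main quantity is
$$G=W+\phi Y+\frac ct.$$
By \eqref{eqv},
\begin{equation}\label{AG}
AG=2v_t-|\nabla v|^2+R+\frac{dv}{t}+\lambda\Big(W+\frac\kappa t\Big),
\end{equation}
so \eqref{maineq} says that $G\ge0$. Finally, put
$$z=\phi|\nabla v|^2,\qquad h=\frac{1+\theta}{2}+\phi,\qquad B=2m(1+2m\theta)z-m(1-\theta)R.$$

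\begin{proposition}\label{evolG}
We have
\begin{align*}
\cL G={}&hH+(1+\theta)|S|^2-2\theta\langle Rc,S\rangle+mW^2-m\theta RW-4m^2\theta zW\\
&-2m\theta\phi\big(2S(\nabla v,\nabla v)+\langle\Xi,\nabla v\rangle\big)+B\Big(G-\frac{d}{2mt}\Big)-\frac{c}{t^2}.
\end{align*}
\end{proposition}

\begin{proof}
Since $\nabla\phi=-2m\phi^2\nabla v$, we have $\cL\phi=-2m\phi^2\cL v-8m^3v\phi^3|\nabla v|^2=B\phi$. The function $c-\frac{d}{2m}$ is a constant multiple of $\phi$, so $\cL c=B(c-\frac{d}{2m})$. The product rule gives
$$\cL(\phi Y)=\phi\,\cL Y+B\phi Y+2m(1-\theta)\phi\langle\nabla v,\nabla Y\rangle.$$
Combining these with Lemma \ref{basic}, we get
\begin{align*}
\cL G={}&hH+(1+\theta)|S|^2-2\theta\langle Rc,S\rangle+mW(W-R)+2mzW\\
&-2m\theta\phi\langle\nabla v,\nabla Y\rangle+B\Big(G-W-\frac{d}{2mt}\Big)-\frac{c}{t^2}.
\end{align*}
It remains to expand $BW$ and to use the formula for $\nabla Y$ in \eqref{eqv}.
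\end{proof}

We next bound the right side from below. Let
$$k=m+\frac1n,\qquad k_\theta=k+\frac\theta n=(1-\theta)k+\frac\theta\kappa,\qquad \nu=\frac{n-2}{2n}.$$
Here $1/\kappa=m+2/n$ and $\alpha=m/k$. Since $\frac{d}{2m}\ge\frac1k\ge\kappa$, we have $c\ge\kappa$, and the Cauchy-Schwarz inequality gives $k_\theta c\ge1$. Also $2k\kappa=\frac{2(1+nm)}{2+nm}\ge\max\{2\alpha,1\}\ge d$. Together with the definition of $d$, this yields
\begin{equation}\label{constants}
c\ge\kappa,\qquad k_\theta c\ge1,\qquad 2kc\ge d,\qquad (1-d)mv\le1.
\end{equation}

\begin{proposition}\label{ineqG}
Assume {\rm(H)} and let $X=-G$. Wherever $X\ge0$,
$$-\cL X\ge k_\theta X^2+\frac{2X}{t}+\frac2nzX+\Big(m+\frac{2\theta}{n}\Big)RX+\Big(\frac{\theta\phi}{\kappa}-\frac{\nu\theta^2}{1+\theta}\Big)R^2.$$
\end{proposition}

\begin{proof}
Put $w=-W=X+z+\phi R+c/t$, and let a superscript $\circ$ denote the trace-free part of a tensor. Substituting $S=S^\circ-\frac wng$ in Proposition \ref{evolG} gives
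\begin{equation}\label{split}
\cL G=\mathrm{I}+\mathrm{II}+k_\theta w^2+\frac\theta\kappa Rw+4mk\theta zw-\frac{hR}{t}-B\Big(X+\frac{d}{2mt}\Big)-\frac{c}{t^2},
\end{equation}
where
\begin{align*}
\mathrm{I}&=h\Big(H+\frac Rt\Big)-2m\theta\phi\langle\Xi,\nabla v\rangle,\\
\mathrm{II}&=(1+\theta)|S^\circ|^2-2\theta\big\langle S^\circ,Rc+2m\phi\,\nabla v\otimes\nabla v\big\rangle.
\end{align*}
Nonnegative sectional curvature implies $0\le Rc\le\frac R2g$. Hence $Rc^\circ\le\nu Rg$ and $|Rc^\circ|^2\le\nu R^2$.

For $V=-\nabla v+\xi$, inequality \eqref{harnack} reads
$$H+\frac Rt+2\langle\Xi,\xi\rangle+2Rc(\xi,\xi)\ge0.$$
Choose $\xi=-m\theta\phi h^{-1}\nabla v$. Since $h\ge\theta$,
$$\mathrm{I}\ge-\frac{2m^2\theta^2\phi^2}{h}Rc(\nabla v,\nabla v)\ge-m^2\theta\phi Rz.$$
Completing the square in II, and using $\frac{\theta}{1+\theta}\le\frac12$ and $\nu\le\frac12$, we find
\begin{align*}
\mathrm{II}&\ge-\frac{\theta^2}{1+\theta}\big(\nu R^2+4m\nu Rz+4m^2z^2\big)\\
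&\ge-\frac{\nu\theta^2}{1+\theta}R^2-m\theta Rz-2m^2\theta z^2.
\end{align*}

Insert these bounds in \eqref{split} and expand $w$. The result is a quadratic form in the nonnegative variables $X,z,R,1/t$. From $k_\theta w^2$ we discard the nonnegative part $k_\theta\big((z+\phi R)^2+2\phi RX\big)$. The coefficients of $X^2$, $RX$ and $R^2$ are then those in the statement. By \eqref{constants}, the others are
$$\begin{array}{ll}
X/t:&2k_\theta c\ge2,\\[3pt]
zX:&2k_\theta+4mk\theta-2m(1+2m\theta)\ge2/n,\\[3pt]
z^2:&4mk\theta-2m^2\theta\ge0,\\[3pt]
Rz:&\theta(1/\kappa-m)+\theta\phi(4mk-m^2)\ge0,\\[3pt]
z/t:&2k_\theta c+4mk\theta c-(1+2m\theta)d\ge(1+2m\theta)(2kc-d)\ge0,\\[3pt]
R/t:&2k_\theta c\phi+\theta c/\kappa-h+\frac12(1-\theta)d\ge\phi\big(1-(1-d)mv\big)\ge0,\\[3pt]
1/t^2:&c(k_\theta c-1)\ge0.
\end{array}$$
This proves the proposition.
\end{proof}

\begin{corollary}\label{cases}
Assume {\rm(H)}, and consider either of the following cases.
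\begin{itemize}
\item[]\emph{Case 1:} $0\le\lambda\le\lambda_*$ and $f=-G$.
\item[]\emph{Case 2:} $\lambda\ge0$, $R_{max}<\infty$ and $f=-G-\mu R_{max}$.
\end{itemize}
Then, on the set $\{f>0\}$,
\begin{equation}\label{key}
\cL f\le-kf^2-\frac{2f}{t}-\frac{2|\nabla v|^2}{nA}f.
\end{equation}
\end{corollary}

\begin{proof}
In Case 1 we have $\nu\lambda\le1/\kappa$. As $\theta=\lambda\phi$, the coefficient of $R^2$ in Proposition \ref{ineqG} is nonnegative.

In Case 2, let $K=\mu R_{max}\ge\mu R$, so that $X=f+K$. By \eqref{mu}, $\mu(1+\mu)=\nu\kappa/2$. Since $k_\theta\ge m+2\theta/n\ge\theta/\kappa$,
$$k_\theta K^2+\Big(m+\frac{2\theta}{n}\Big)RK\ge\frac\theta\kappa\,\mu(1+\mu)R^2=\frac{\nu\theta}{2}R^2\ge\frac{\nu\theta^2}{1+\theta}R^2.$$
Thus the negative multiple of $R^2$ is absorbed.
\end{proof}

\section{Aronson-B\'enilan Estimates for Arbitrary Positive Solutions}

We assume (H) throughout this section. The diffusion coefficient of $\cL$ is $mv$, so the maximum principle requires some control of $v$ at infinity. We first construct a distance-like function $\psi$. A local estimate will then show that $v\le C\psi$, and this suffices for the global estimates.

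We say that a continuous function satisfies a list of differential relations \emph{in the support sense} if, near each point, it is touched from above by a smooth function that satisfies all of them at that point.

\subsection{A distance-like function}

In \cite{CZ}, bounded curvature enters through Hamilton's distance-like function. We replace that function by one built from the $\mathcal L_+$-length of Feldman, Ilmanen and Ni \cite{FIN}, with the base point placed in the future. The variational computations follow Perelman \cite[Section 7]{Per} and \cite{FIN}.

\begin{lemma}\label{psi}
Fix $O\in M$ and a compact interval $I\subset(0,T)$. There are a continuous function $\psi:M\times I\to[1,\infty)$ and a constant $C$ with the following properties.
\begin{itemize}
\item[(a)] $R\le C\psi$ and $\rho_t(x,O)^2\le\psi(x,t)$.
\item[(b)] $|\nabla\psi|^2\le C\psi$, $|\psi_t|\le C\psi$ and $\Delta\psi\le C$, in the support sense.
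\item[(c)] For every $x_1\in M$, the function $D(x,t)=\rho_t(x,x_1)^2$ satisfies, in the support sense,
$$|\nabla D|^2=4D,\qquad \Delta D\le2n,\qquad -C\big(\psi(x_1,t)+D\big)\le D_t\le0.$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose $T_1\in(\max I,T)$ and let
$$L(x,t)=\inf\int_t^{T_1}\sqrt s\,\big(R(\gamma(s),s)+|\dot\gamma|^2_{g(s)}\big)ds$$
over all curves with $\gamma(t)=x$ and $\gamma(T_1)=O$. Since $R\ge0$ and $g(s)\ge g(T_1)$, curves of bounded action stay in a compact set. Hence $L$ is continuous, and the infimum is attained by a smooth curve $\gamma$ with
$$\nabla_{\dot\gamma}\dot\gamma=\frac12\nabla R+2Rc(\dot\gamma)-\frac{\dot\gamma}{2s}.$$
Let $Q(s)\ge0$ be the left side of \eqref{harnack} at $(\gamma(s),s)$ with $V=\dot\gamma$. The equation for $\gamma$ gives $\frac{d}{ds}\big(s(R+|\dot\gamma|^2)\big)=sQ\ge0$. Consequently
\begin{equation}\label{speed}
2t(\sqrt{T_1}-\sqrt t)\big(R(x,t)+|\dot\gamma(t)|^2\big)\le L(x,t).
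\end{equation}

Let $E_i(s)$ be a $g(s)$-orthonormal frame along $\gamma$ with $\nabla_{\dot\gamma}E_i=Rc(E_i)$, and let $\varphi(s)=(T_1-s)/(T_1-t)$. Extend $\gamma$ and $E_i$ smoothly to times slightly before $t$. For small $y\in\RR^n$ put
$$\gamma_y(s)=\exp^{g(s)}_{\gamma(s)}\Big(\varphi(s)\sum_iy_iE_i(s)\Big),$$
and let $\bar L(\gamma_y(t'),t')$ be the action of $\gamma_y$ on $[t',T_1]$. Then $\bar L$ is smooth near $(x,t)$ and touches $L$ from above. At $(x,t)$, the first variation formula gives
$$\nabla\bar L=-2\sqrt t\,\dot\gamma,\qquad \bar L_t=\sqrt t\,(|\dot\gamma|^2-R).$$
The second variation in the direction $V=\varphi E_i$ is
\begin{multline*}
\int_t^{T_1}\sqrt s\,\Big(\nabla^2R(V,V)+2|\nabla_{\dot\gamma}V|^2-2\langle Rm(V,\dot\gamma)\dot\gamma,V\rangle\\
+4\nabla_VRc(\dot\gamma,V)-2\nabla_{\dot\gamma}Rc(V,V)\Big)ds.
\end{multline*}
On summing over $i$, the last two terms cancel by the Bianchi identity. An integration by parts then gives
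\begin{align*}
\Delta\bar L&=\int_t^{T_1}\sqrt s\,\Big(\varphi^2\big(R_s-2Rc(\dot\gamma,\dot\gamma)\big)+2(\varphi^2)'R+2n\varphi'^2\Big)ds\\
&=-2\sqrt t\,R(x,t)+\int_t^{T_1}\sqrt s\,\big(2n\varphi'^2-\varphi^2Q\big)ds\le\frac{2n\sqrt{T_1}}{T_1-t}.
\end{align*}
In view of \eqref{speed}, the function $\psi_0=1+L$ satisfies (b) and $R\le C\psi_0$ on $M\times I$. In particular, $\sqrt{\psi_0}$ is uniformly Lipschitz with respect to $g(t)$.

For (c), let $\gamma:[0,1]\to M$ now be a minimizing $g(t)$-geodesic from $x_1$ to $x$, of length $r$. Vary $\gamma$ by the fields $sE(s)$ with $E$ parallel, and let $\bar D$ be the $g(t')$-energy of the varied curve, as a function of its endpoint and of $t'$. Then $\bar D$ touches $D$ from above at $(x,t)$. There, since $Rc\ge0$,
$$|\nabla\bar D|^2=4r^2,\qquad \Delta\bar D\le2n,\qquad \bar D_t=-2r\int_\gamma Rc(e,e),$$
where $e$ is the unit tangent and the integral is in arc length $\sigma$.

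Let $K=C(\psi_0(x_1,t)+r^2)$, with $C$ so large that $R\le K$ along $\gamma$. Apply the index inequality with the function $\chi=\min\{1,\sigma\sqrt K,(r-\sigma)\sqrt K\}$, as in \cite[Lemma 8.3]{Per}. This gives
$$\int_\gamma Rc(e,e)\le(n-1)\int_\gamma\chi'^2+K\int_\gamma(1-\chi^2)\le2n\sqrt K.$$
So (c) holds with $\psi_0$ in place of $\psi$. The function $\psi=\psi_0+\rho_t(\cdot,O)^2$ now has all the required properties.
\end{proof}

Since distances do not increase in time, (a) shows that the sublevel sets of $\psi$ are compact. Integrating (b) gives
\begin{equation}\label{lip}
\big|\sqrt{\psi(x,t)}-\sqrt{\psi(y,t)}\big|\le C\rho_t(x,y),\qquad \psi(x,t)\le e^{C|t-t'|}\psi(x,t').
\end{equation}

\subsection{A local estimate and the growth of the pressure}

\begin{lemma}\label{local}
Let $f$ be as in Corollary \ref{cases}, and let $[t',t'']\subset(0,T)$. Let $\Omega$ be a relatively open and relatively compact subset of $M\times[t',t'']$. Suppose that $\Phi:\Omega\to(0,\infty)$ is continuous, tends to $\infty$ at the relative boundary of $\Omega$, and satisfies
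\begin{equation}\label{barrier}
\Phi_t-mv\Delta\Phi-\frac{np^2}{2}A\frac{|\nabla\Phi|^2}{\Phi}+k\Phi^2\ge0
\end{equation}
in the support sense. Then, on $\Omega\cap\{t>t'\}$,
$$f\le\Phi+\Phi_0,\qquad\text{where}\quad \Phi_0(t)=\frac1k\Big(\frac{1}{t-t'}-\frac1t\Big).$$
\end{lemma}

\begin{proof}
Otherwise $f-\Phi-\Phi_0$ has a positive maximum at a point of $\Omega$ with $t>t'$. Replace $\Phi$ by its smooth support there. At that point $\cL f\ge\cL\Phi+\Phi_0'$. We have $\Phi_0'=-k\Phi_0^2-2\Phi_0/t$ and
$$2p|\nabla v||\nabla\Phi|\le\frac{2|\nabla v|^2}{nA}\Phi+\frac{np^2}{2}A\frac{|\nabla\Phi|^2}{\Phi}.$$
Hence \eqref{barrier} gives
$$\cL f\ge-k(\Phi^2+\Phi_0^2)-\frac{2\Phi_0}{t}-\frac{2|\nabla v|^2}{nA}\Phi.$$
Since $f>\Phi+\Phi_0$, this contradicts \eqref{key}.
\end{proof}

On $\RR^n$, automatic quadratic growth of the pressure goes back to Aronson and Caffarelli \cite{AC} and to Dahlberg and Kenig \cite{DK}. The proof below adapts the scheme of DiBenedetto's intrinsic Harnack inequality \cite{DiB}: one selects a point, finds a ball of positivity near it, and spreads the positivity with a subsolution of Barenblatt type.

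\begin{proposition}\label{growth}
Let $J$ be a compact interval in the interior of $I$, and let $\psi$ be as in Lemma \ref{psi}. For every smooth positive solution to \eqref{pme} there is a constant $C$ such that $v\le C\psi$ on $M\times J$.
\end{proposition}

\begin{proof}
Fix $(x_0,t_0)\in M\times J$ and put $s=\psi(x_0,t_0)$. We may assume that $v(x_0,t_0)\ge s$. All constants below are independent of $(x_0,t_0)$.

By Lemma \ref{psi}(c) and \eqref{lip}, there is a constant $C_1$ such that
\begin{equation}\label{Dt}
D_t\ge-C_1(s+D)\quad\text{on }M\times I
\end{equation}
in the support sense, whenever $D=\rho_t(\cdot,x_1)^2$ and $\psi(x_1,t_1)\le2s$ for some $t_1\in I$. Choose $\ell\in(0,1]$ such that $e^{C_1\ell}\le2$ and the $2\ell$-neighborhood of $J$ lies in $I$.

\medskip\noindent\emph{Step 1. Choice of a point.} For $r\in[0,1]$, consider the compact sets
$$K_r=\{\psi\le(1+r)s,\ |t-t_0|\le r\ell\}.$$
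Let $N=2nm=2\alpha/(1-\alpha)$. The upper semicontinuous function $(1-r)^N\max_{K_r}v$ attains its maximum at some $r_0<1$. Put $\delta=(1-r_0)/2$ and $\Lambda=\max_{K_{r_0}}v=v(x_1,t_1)$, where $(x_1,t_1)\in K_{r_0}$. Then
\begin{equation}\label{pick}
s\le v(x_0,t_0)\le(2\delta)^N\Lambda\le\Lambda,\qquad v\le2^N\Lambda\quad\text{on }K_{r_0+\delta}.
\end{equation}

\medskip\noindent\emph{Step 2. A local Harnack estimate.} Take $\lambda=0$ and $f=-G$. Let $\zeta=(1+r_0+\delta)s-\psi$ and
$$\Omega=\{\zeta>0,\ |t-t_1|\le\delta\ell\}\subset K_{r_0+\delta},\qquad \Phi=\frac{\Gamma\Lambda s}{\zeta^2}.$$
On $\Omega$ we have $\zeta\le2s$, $\psi\le2s$ and $A=2mv\le C\Lambda$. By Lemma \ref{psi}(b) and $s\le\Lambda$, the sum of the first three terms in \eqref{barrier} is at least
$$-C\Phi\Big(\frac s\zeta+\frac\Lambda\zeta+\frac{\Lambda s}{\zeta^2}\Big)\ge-C\Phi\frac{\Lambda s}{\zeta^2}=-\frac C\Gamma\Phi^2.$$
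So \eqref{barrier} holds for a large constant $\Gamma$. Lemma \ref{local} gives $-G\le C\Lambda/(\delta^2s)$ on
$$\Omega'=\{\zeta\ge\delta s/2,\ t_1\le t\le t_1+\delta\ell\}.$$
Using \eqref{AG} and $R\le Cs$, we conclude that
\begin{equation}\label{HJ}
2v_t-|\nabla v|^2\ge-\frac{C\Lambda^2}{\delta^2s}\qquad\text{on }\Omega'.
\end{equation}

Let $\tau_0=c_0\delta^2s/\Lambda$, where $c_0>0$ is a small constant, and suppose that $\rho_{t_1}(x,x_1)^2\le\Lambda\tau_0/2$. Let $\gamma:[t_1,t_1+\tau_0]\to M$ be a minimizing $g(t_1)$-geodesic from $x_1$ to $x$. Then $|\dot\gamma|^2_{g(t)}\le\Lambda/(2\tau_0)$. By \eqref{lip},
$$\psi(\gamma(t),t)\le(1+r_0)s+C\sqrt{c_0}\,\delta s,$$
so $(\gamma(t),t)\in\Omega'$ if $c_0$ is small. Now $\frac{d}{dt}v(\gamma(t),t)\ge v_t-\frac12|\nabla v|^2-\frac12|\dot\gamma|^2$. Integrating and using \eqref{HJ}, we obtain, for small $c_0$,
\begin{equation}\label{ball}
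v(x,t_1+\tau_0)\ge\Lambda-Cc_0\Lambda-\frac\Lambda4\ge\frac\Lambda2\qquad\text{if }\rho_{t_1}(x,x_1)^2\le\frac{\Lambda\tau_0}{2}.
\end{equation}

\medskip\noindent\emph{Step 3. Spreading.} For $\tau=t-t_1\in[0,\ell]$, let
$$P=e^{C_1\tau}\big(\rho_t(\cdot,x_1)^2+s\big)-s.$$
By \eqref{Dt} and Lemma \ref{psi}(c), in the support sense,
$$P_t\ge0,\qquad \Delta P\le4n,\qquad |\nabla P|^2\ge4P-8C_1s\tau.$$
In particular, $P\ge\rho_{t_1}(\cdot,x_1)^2$. Put $\beta=\frac{1}{2(1+nm)}$, so that $\alpha=2nm\beta$ and $\frac{\alpha\beta}{2}+\beta^2=\frac\beta2$. For $\tau\in[\tau_0,\ell]$ define
$$\underline v=\frac{\beta\Lambda}{4}\Big(\frac{\tau_0}{\tau}\Big)^\alpha-C_2s-\frac{\beta P}{2\tau},\qquad C_2=\frac{3C_1\beta^2}{\alpha}.$$
The supports of $P$ give smooth functions touching $\underline v$ from below. Where $\underline v>0$, these satisfy
\begin{equation}\label{sub}
m\underline v\Delta\underline v+|\nabla\underline v|^2-\underline v_t\ge\Big(\frac{\alpha\beta}{2}+\beta^2-\frac\beta2\Big)\frac{P}{\tau^2}+(\alpha C_2-2C_1\beta^2)\frac s\tau>0.
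\end{equation}

The set $\{\underline v\ge0\}$ is compact, and \eqref{ball} shows that $\underline v<v$ when $\tau=\tau_0$. At a first contact point we would have $v=\underline v>0$, $\nabla v=\nabla\underline v$, $\Delta v\ge\Delta\underline v$ and $v_t\le\underline v_t$. This is incompatible with \eqref{eqv}, \eqref{sub} and $R\ge0$. Therefore $\underline v<v$ up to $\tau=\ell$.

At $(O,t_1+\ell)$ we have $P\le Cs$, by Lemma \ref{psi}(a) and \eqref{lip}. Hence
$$\Lambda\tau_0^\alpha\le C\Big(s+\max_{t\in I}v(O,t)\Big)\le Cs.$$
This means that $(\Lambda/s)^{1-\alpha}\delta^{2\alpha}\le C$, that is, $\delta^N\Lambda\le Cs$. By \eqref{pick}, $v(x_0,t_0)\le Cs$.
\end{proof}

\subsection{The global estimates}

\begin{theorem}\label{global}
In both cases of Corollary \ref{cases}, $f\le0$ on $M\times(0,T)$.
\end{theorem}

\begin{proof}
Fix $[t',t'']\subset(0,T)$, and take $\psi$ from Lemma \ref{psi} for a slightly larger interval. By Proposition \ref{growth}, $A\le C\psi$ on $M\times[t',t'']$. For positive constants $\Gamma_1,\Gamma_2,s$, let
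$$\eta=\frac{e^{\Gamma_1t}\psi}{s},\qquad \Omega=\{\eta<1\},\qquad \Phi=\frac{\Gamma_2\eta}{(1-\eta)^2}.$$
By Lemma \ref{psi}(b),
$$\eta_t\ge(\Gamma_1-C)\eta,\qquad mv\Delta\eta\le C\eta,\qquad A|\nabla\eta|^2\le C\eta^2,$$
with $C$ independent of $\Gamma_1,\Gamma_2,s$. After enlarging $C$, the left side of \eqref{barrier} is therefore at least
$$\Phi\left[(\Gamma_1-C)\frac{1+\eta}{1-\eta}+\frac{k\Gamma_2\eta-C}{(1-\eta)^2}\right].$$
Take $\Gamma_1=5C$ and $\Gamma_2=2C/k$. The first choice makes the bracket nonnegative for $\eta\le\frac12$, and the second does so for $\eta\ge\frac12$. Lemma \ref{local} gives $f\le\Phi+\Phi_0$ on $\Omega\cap\{t>t'\}$. Letting $s\to\infty$, we get
$$f\le\frac1k\Big(\frac{1}{t-t'}-\frac1t\Big)\qquad\text{on }M\times(t',t''].$$
Now let $t'\to0$ and $t''\to T$.
\end{proof}

Case 1 of Theorem \ref{global} is Theorem \ref{main}. As $\lambda\to\infty$, we have $G\to W+\kappa/t$ pointwise. So Theorem \ref{bone} follows from Case 1 when $n=2$, and from Case 2 when $n\ge3$.

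\begin{proof}[Proof of Corollary \ref{corb}]
For $b\ge2$, \eqref{eqv} and $Y\ge0$ give $F_b\le\frac b2F_2\le\frac{bd}{2t}$. For $1<b<2$, we have $F_b=(b-1)F_2+(2-b)F_1$, while \eqref{maineq} reads
$$\Big(F_2-\frac dt\Big)+\frac{\lambda}{mv}\Big(F_1-\frac{m\kappa}{t}\Big)\le0.$$
At the point in question, choose $\lambda=\frac{2-b}{b-1}mv$. If $n=2$, then $\kappa=1/p$, and $F_b\le bF_1\le bm\kappa/t$ by Theorem \ref{bone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corh}]
By \eqref{maineq} with $\lambda=0$,
$$\frac{d}{dt}v(\gamma(t),t)\ge v_t-\frac12|\nabla v|^2-\frac12|\dot\gamma|^2\ge-\frac{d}{2t}\,v-\frac12\big(R+|\dot\gamma|^2\big).$$
Multiply by $t^{d/2}$ and integrate. If $n=2$, then $v_t\ge|\nabla v|^2-\frac{m}{pt}v$, so
$$\frac{d}{dt}\big(t^{m/p}v(\gamma(t),t)\big)\ge-\frac14t^{m/p}|\dot\gamma|^2_{g(t_1)}.$$
Integrate along a minimizing $g(t_1)$-geodesic traversed with speed proportional to $t^{-m/p}$.
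\end{proof}

\section{Failure of the Exact Estimate for $n\ge3$}

Let $l=n-2\ge1$. On $M=\RR^2\times\RR^l$, with coordinates $(x,y)$ and origin $O$, the product of the cigar soliton \cite{Ham88} with $\RR^l$ is
$$g(t)=\frac{|dx|^2}{e^{4t}+|x|^2}+|dy|^2,\qquad R=\frac{4e^{4t}}{e^{4t}+|x|^2}.$$
This flow is complete, its curvature operator is bounded and nonnegative, and $R_{max}=R(O,t)=4$.

A solution concentrated near $O$ sees only the frozen metric $g_0(t)=e^{-4t}|dx|^2+|dy|^2$ and the potential $4$. We first solve this model problem and then transplant the solution to $M$.

\subsection{The model problem}

The function
$$w=a(t)-\tfrac12e^{-4t}\xi(t)|x|^2-\tfrac12\zeta(t)|y|^2$$
satisfies $\Delta_{g_0}w+4=\mathsf W$, where $\mathsf W=4-2\xi-l\zeta$. It solves
\begin{equation}\label{model}
w_t=mw(\Delta_{g_0}w+4)+|\nabla w|^2_{g_0}
\end{equation}
provided that $a'=m\mathsf Wa$ and
\begin{equation}\label{ode}
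\xi'=\xi(m\mathsf W+4-2\xi),\qquad \zeta'=\zeta(m\mathsf W-2\zeta).
\end{equation}
Positive solutions of \eqref{ode} stay bounded forward in time. If $\xi$ and $\zeta$ are small, then both are increasing, so solutions with small positive data also exist for all negative times. Define
$$\mu_*=\sup\big\{-\tfrac14\mathsf W(t):\ t\in\RR,\ (\xi,\zeta)\text{ a positive solution of \eqref{ode} on }\RR\big\}.$$

\begin{lemma}\label{odelemma}
We have $\mu_*>0$ and $\liminf_{m\to\infty}4(2+nm)\mu_*\ge l$.
\end{lemma}

\begin{proof}
Let $\omega=\xi/\zeta$. From \eqref{ode},
\begin{equation}\label{ids}
(\log\omega)'=\mathsf W+n\zeta,\qquad (2\log\omega+n\log\zeta)'=(2+nm)\mathsf W.
\end{equation}
Suppose that a positive solution has $\mathsf W\ge0$ for all $t\ge0$. Then $\xi\le2$. Also $\zeta'\ge-2\zeta^2$, so $\zeta\ge(2t+C)^{-1}$. The first identity in \eqref{ids} gives $\xi=\omega\zeta\ge C^{-1}(2t+C)^{n/2-1}$, which is unbounded since $n\ge3$. This contradiction proves that $\mu_*>0$.

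For the second claim, note that
$$\mathsf W'=-m\mathsf W(4-\mathsf W)-2\xi(4-2\xi)+2l\zeta^2.$$
Where $|\mathsf W|\le1$, the last two terms are bounded by a constant $C(n)$. So for large $m$ we have $\mathsf W'<0$ when $\mathsf W=1$, and $\mathsf W'>0$ when $\mathsf W=-1$. Consider the solution with $\xi(0)=\zeta(0)=3/n$, for which $\mathsf W(0)=1$. For $t\le0$ it stays in the bounded region $\{\mathsf W\ge1\}$, so it is defined on $\RR$. For $t\ge0$ it satisfies $|\mathsf W|\le1$, and hence $|\mathsf W|\le e^{-3mt}+C/m$.

Now $\zeta=(4-\mathsf W)/(2\omega+l)$. By \eqref{ids}, as $m\to\infty$ the function $\omega$ converges locally uniformly on $[0,\infty)$ to the solution of
$$(\log\bar\omega)'=\frac{4n}{2\bar\omega+l},\qquad \bar\omega(0)=1,$$
which increases to infinity. For $0<t_1<t_2$, the second identity in \eqref{ids} then gives
$$\int_{t_1}^{t_2}(2+nm)\mathsf W\,dt\longrightarrow\Big[2\log\bar\omega-n\log(2\bar\omega+l)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\frac{8nl(1-\bar\omega)}{(2\bar\omega+l)^2}\,dt.$$
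The last integrand equals $-l$ at the time when $\bar\omega=(n+2)/2$. Since $\mathsf W\ge-4\mu_*$, shrinking $[t_1,t_2]$ to that time proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Fix $\mu'<\mu_*$ and $T>0$. The system \eqref{ode} is autonomous, so it has a positive solution on $[0,T]$ with $\mathsf W(T)<-4\mu'$. Let $w$ be the corresponding solution of \eqref{model} with $a(0)=1$, and put $u_0=(\frac mpw_+)^{1/m}$. The mass $\int u_0\,dV_{g_0(t)}$ is a constant multiple of $a^{1/m}(a/\xi)(a/\zeta)^{l/2}$. By \eqref{ode}, it is independent of $t$.

For small $\varepsilon>0$, choose smooth functions $U_\varepsilon\ge\max\{u_0(\cdot,0),\varepsilon^{n+1}\}$ that equal $\varepsilon^{n+1}$ outside a fixed compact set and converge uniformly to $u_0(\cdot,0)$. We solve \eqref{pme} on $M\times[0,T]$ with
$$u_\varepsilon(x,y,0)=\varepsilon^{2/m}U_\varepsilon(x/\varepsilon,y/\varepsilon).$$
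The functions $\inf u_\varepsilon(\cdot,0)$ and $e^{4t}\sup u_\varepsilon(\cdot,0)$ are a subsolution and a supersolution, and the equation is uniformly parabolic between them. Standard theory \cite{LSU}, applied on an exhaustion of $M$, gives a smooth solution $u_\varepsilon$ between these two functions. Its pressure satisfies $0<\inf v_\varepsilon\le\sup v_\varepsilon\le C\varepsilon^2$.

The rescaled pressures $\hat v_\varepsilon(x,y,t)=\varepsilon^{-2}v_\varepsilon(\varepsilon x,\varepsilon y,t)$ are uniformly bounded. They solve \eqref{model} with $g_0$ and the potential $4$ replaced by
$$g_\varepsilon=\frac{|dx|^2}{e^{4t}+\varepsilon^2|x|^2}+|dy|^2\qquad\text{and}\qquad \frac{4e^{4t}}{e^{4t}+\varepsilon^2|x|^2}.$$
These converge to $g_0$ and $4$ smoothly on compact sets.

Let $\delta>0$. Since $\mathsf W\le4$, the function $w-\delta e^{(4m+1)t}$ is a strict subsolution of \eqref{model}. On the compact set $\{w\ge0\}$, it is also a strict subsolution of the rescaled equation when $\varepsilon$ is small. Considering a first contact point, we get $\hat v_\varepsilon>w-\delta e^{(4m+1)t}$. Thus the rescaled equations are uniformly parabolic on compact subsets of $\{w>0\}$. By the interior H\"older and Schauder estimates \cite{LSU}, a subsequence of $\hat v_\varepsilon(\cdot,T)$ converges in $C^2_{loc}$ on $\{w(\cdot,T)>0\}$ to a function $\hat v\ge w(\cdot,T)$.

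To identify $\hat v$, we compare masses. The weight
$$\chi=(1+|x|^2)^{-1}e^{1-\sqrt{1+|y|^2}}$$
is integrable on $(M,g(t))$. It satisfies $\chi\le\chi(O)=1$ and $|\nabla\chi|+|\Delta\chi|\le C\chi$ for $t\in[0,T]$. Since $u_\varepsilon^m\le C\varepsilon^2$,
$$\frac{d}{dt}\int_Mu_\varepsilon\chi\,dV=\int_Mu_\varepsilon^p\Delta\chi\,dV\le C\varepsilon^2\int_Mu_\varepsilon\chi\,dV.$$
Integrate in time, multiply by $\varepsilon^{-n-2/m}$, and let $\varepsilon\to0$. The constant part $\varepsilon^{n+1}$ of $U_\varepsilon$ contributes only $O(\varepsilon)$. By Fatou's lemma,
$$\int_{\{w(\cdot,T)>0\}}\Big(\frac mp\hat v\Big)^{1/m}dV_{g_0(T)}\le\int u_0(\cdot,0)\,dV_{g_0(0)}=\int u_0(\cdot,T)\,dV_{g_0(T)}.$$
As $\hat v\ge w(\cdot,T)$, it follows that $\hat v=w(\cdot,T)$ on $\{w(\cdot,T)>0\}$.

Along the subsequence we therefore have, at $(O,T)$,
$$\Delta v_\varepsilon+R=\Delta_{g_\varepsilon}\hat v_\varepsilon+4\longrightarrow\mathsf W(T)<-\mu'R_{max},\qquad |\nabla v_\varepsilon|^2=O(\varepsilon^2).$$
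For small $\varepsilon$, $u_\varepsilon$ is the required solution.

Finally, applying Theorem \ref{bone} to these solutions and letting $T\to\infty$ shows that $\mu_*\le\mu$. By \eqref{mu}, $4(2+nm)\mu\le l$. So Lemma \ref{odelemma} gives $\mu_*/\mu\to1$ as $p\to\infty$. \qed

\end{document}
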